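\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\Sigma^{1,b}_1}
\newcommand{\Solve}{\textup{\textsc{Solve}}}
\newcommand{\Learn}{\textup{\textsc{Learn}}}
\DeclareMathOperator{\pr}{pr}

\title{A short proof of the soundness of Zhuk's algorithm\\ in bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhuk's algorithm decides a constraint satisfaction problem in polynomial time whenever the target structure has a weak near-unanimity polymorphism. Gaysin showed that its soundness is provable in the bounded arithmetic $V^1$ extended by three axiom schemes from universal algebra.

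We give a short proof of this theorem. It consists of one induction over the recursive calls, a comparison of two colourings that yields irreducibility, and a lemma on affine sets that settles both branches of the linear case.
\end{abstract}

\section{Introduction}

For a finite relational structure $\A$, the constraint satisfaction problem CSP($\A$) asks whether a given structure $\mathcal X$ has a homomorphism to $\A$. By the dichotomy theorem of Bulatov \cite{Bul} and Zhuk \cite{Z20}, the problem is in P if $\A$ has a weak near-unanimity (WNU) polymorphism, and it is NP-complete if not.

In the first case one may ask for short propositional proofs of the tautologies $\neg HOM(\mathcal X,\A)$ that express negative answers. One way to get them is to prove in bounded arithmetic that a polynomial-time algorithm for the problem is \emph{sound}, meaning that it never rejects a satisfiable instance. Gaysin \cite{G22} did this for Zhuk's algorithm. Her theory $V^1_\A$ extends $V^1$ by three axiom schemes, which justify the algebraic reductions of domains.

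We reprove her theorem, for the same structures and the same theory, without using any lemma of \cite{G22}. Three changes make the proof short.
\begin{itemize}
\item We examine the first recursive call that returns a wrong answer. All its subcalls are then correct, and its intermediate objects can be read from the run. No arithmetical construction of these objects and no termination argument is needed.
\item Irreducibility is obtained in \cite{G22} from three preparatory lemmas and two further inductions on paths. We get it by showing that two colourings agree.
\item In the linear case we follow a single solution through the run. This removes both maximization arguments of \cite{G22} about sequences of weakened instances. One elementary lemma then covers the equations found for linked and for non-linked instances.
\end{itemize}

As in \cite{G22}, the transcript of a run may carry auxiliary data, and the theory is not asked to prove that transcripts exist. We use this at one place, where the algorithm computes an equation for a linked instance. There \cite{G22} takes the correctness of the equation from Zhuk's codimension-one theorem. We record the constant-size relation behind that theorem and derive the correctness of the equation from it in $V^1$; see Remark~\ref{rem:outside}.

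We know of no other proof of the theorem of \cite{G22}. Gaysin later proved the three schemes in the stronger theory $W^1_1$ \cite{G24}, and treated Mal'tsev structures through a different algorithm \cite{G25}. For the algebraic approach to proof complexity see Atserias and Ochremiak \cite{AO}. The algebraic ideas below are Zhuk's: the congruence of linked elements, the extra variable ranging over $\Z_p$, and the way an equation is learned \cite{Z18,Z20,Z24}. Comparing two paths by cycle-consistency is a standard device; see \cite[Section 3.5]{Bra}. Our contribution is to arrange these ideas into a short argument that needs only $\Sb$-induction.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:four} and~\ref{sec:alg} describe Zhuk's four cases and his algorithm. The whole proof is in Section~\ref{sec:sound}, which ends with the main theorem.

\section{Preliminaries}\label{sec:prelim}

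\subsection{CSP instances and their properties}

We keep the standing assumptions of \cite{G22}. Fix a finite algebra $\mathbb A=(A,\Omega)$, where $\Omega$ is a special WNU operation of arity $m\ge2$. Thus $\Omega$ is idempotent, the value $x\circ y=\Omega(x,\dots,x,y)$ does not depend on the position of $y$, and $x\circ(x\circ y)=x\circ y$. The structure $\A$ consists of all unary and binary relations preserved by $\Omega$.

An \emph{instance} $\Theta$ has variables $i<n$, a subuniverse $D_i$ of $\mathbb A$ for each variable, and a set of \emph{constraints} $(i,j,\rho)$, where $i\ne j$ and $\rho$ is a subuniverse of $D_i\times D_j$. Constraints on a single variable are part of its \emph{domain} $D_i$. We also read $(i,j,\rho)$ as $(j,i,\rho^{-1})$.

An \emph{assignment} is a map $H$ with $H(i)\in D_i$ for all $i$. It is a \emph{solution} if $(H(i),H(j))\in\rho$ for every constraint $(i,j,\rho)$. The formula $HOM(\Theta)$ says that a solution exists. Solutions are closed under pointwise application of $\Omega$. Whenever domains are restricted, the relations are restricted with them. A \emph{subinstance} keeps some variables, with their domains, and some of the constraints among them. The subinstance $\Theta|_I$ keeps the variables in $I$ and all constraints among them.

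A \emph{path} is a sequence of constraints $(i_0,i_1,\rho_1),\dots,(i_{t-1},i_t,\rho_t)$, with repetitions allowed. It is \emph{closed} if $i_t=i_0$. It \emph{connects} $a_0$ to $a_t$ if there are $a_1,\dots,a_{t-1}$ with $(a_{s-1},a_s)\in\rho_s$ for all $s$. Such sequences of values are walks in the graph $\M(\Theta)$ whose vertices are the pairs $(i,a)$ with $a\in D_i$, and in which a constraint $(i,j,\rho)$ joins $(i,a)$ to $(j,b)$ whenever $(a,b)\in\rho$.

A subset of a product is \emph{subdirect} if it projects onto every factor. An instance is
\begin{itemize}
\item \emph{$1$-consistent} if all its relations are subdirect;
\item \emph{cycle-consistent} if it is $1$-consistent and, for each $i$, every closed path at $i$ connects every element of $D_i$ to itself;
\item \emph{linked} if, for each $i$ occurring in a constraint, any two elements of $D_i$ are connected by some closed path at $i$;
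\item \emph{connected} if any two variables are joined by a path, and \emph{fragmented} otherwise;
\item \emph{irreducible} if every connected subinstance that is not linked has a subdirect solution set.
\end{itemize}
To \emph{weaken} a constraint $(i,j,\rho)$ of a $1$-consistent instance is to replace it by all constraints $(i,j,\rho')$ with $\rho\subsetneq\rho'\subsetneq D_i\times D_j$. Weakening loses no solution.

\subsection{The theory $V^1$}

The theory $V^1$ has a sort for numbers and a sort for finite sets, or strings. A $\Sb$-formula consists of bounded existential string quantifiers followed by a formula with only bounded number quantifiers. An example is $HOM(\Theta)$. The theory proves induction and comprehension for $\Sb$-formulas. It also proves replacement, which collects the witnesses of a bounded family of $\Sb$-statements into one string. Polynomial-time functions are definable and may occur in these schemes. All this is in \cite{CN}.

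We use three routine consequences.
\begin{itemize}
\item[(F1)] A true statement about finitely many fixed finite objects, such as the subuniverses of $\mathbb A$ and their congruences, is provable by inspecting all cases.
\item[(F2)] Every graph splits into components that are closed under edges, and two vertices of one component are joined by a walk shorter than the number of vertices. This follows by induction along breadth-first search.
\item[(F3)] Suppose $u$ solves a linear system over a fixed prime field. By induction on the row operations, $u$ solves its reduced echelon form. So Gaussian elimination reports no inconsistency, and the parametrization it returns sends the free coordinates of $u$ to $u$.
\end{itemize}

\section{Zhuk's four cases}\label{sec:four}

Let $B\subseteq D$ be subuniverses of $\mathbb A$. We call $B$ \emph{nontrivial} if $\emptyset\ne B\ne D$. It is \emph{absorbing} if some term operation of $D$ takes a value in $B$ whenever at most one argument lies outside $B$, and \emph{binary absorbing} if the operation can be chosen binary. It is \emph{central} if it is absorbing and, for each $a\in D\setminus B$, the pair $(a,a)$ is not generated by $(\{a\}\times B)\cup(B\times\{a\})$. An algebra is \emph{polynomially complete} if its basic operations and the constants generate all operations on it.

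\begin{definition}\label{def:strong}
A \emph{strong reduction} of $\Theta$ replaces one domain $D_i$ by a nontrivial subuniverse $B$ such that one of the following holds:
\begin{itemize}
\item[(BA)] $B$ is binary absorbing;
\item[(CR)] $B$ is central;
\item[(PC)] $B$ is a class of a congruence with polynomially complete quotient, and no domain of $\Theta$ has a nontrivial binary absorbing or central subuniverse.
\end{itemize}
\end{definition}

The fourth case is linear. By a \emph{space} we mean an algebra $Y=\Z_{q_1}\times\dots\times\Z_{q_h}$, where the $q_s$ are primes dividing $m-1$ and $\Omega$ is the sum of its arguments. In a space,
\begin{equation}\label{eq:malcev}
\Omega(u,v,\dots,v,w)=u-v+w.
\end{equation}
The \emph{base points} of $Y$ are $e_0=0$ and the unit vectors $e_1,\dots,e_h$. An \emph{equation} has the form $\sum_s\alpha_sy_s=\beta$ over some $\Z_p$, with $\alpha_s=0$ unless $q_s=p$. We allow $0=0$ and $0=1$.

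Each nonempty domain $D_i$ has a largest quotient $\pi_i\colon D_i\to L_i$ that is a space \cite{Z20}. Zhuk's four-cases theorem says that if no strong reduction applies, then $|L_i|>1$ whenever $|D_i|>1$. This matters only for termination. Put $L=\prod_iL_i$ and $\pi(H)=(\pi_i(H(i)))_{i<n}$. For an instance $\Psi$ with these domains, let
\[
S(\Psi)=\{\pi(H): H\text{ is a solution of }\Psi\}.
\]
This subset of $L$ is $\Sb$-definable and closed under $\Omega$.

\section{Zhuk's algorithm}\label{sec:alg}

We describe the algorithm of \cite{Z20}. Following \cite{G22}, we use central subuniverses in place of centers. The order in which choices are made will play no role.

\subsection{The general part}

The procedure $\Solve(\Theta)$ rejects if a domain is empty. Otherwise it performs the steps below in order. As soon as a step shrinks a domain, the procedure starts over with the restricted instance.

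\medskip\noindent\textbf{Step 1 (cycle-consistency).}
Let $R_{ii}$ be the equality relation on $D_i$. For $i\ne j$, let $R_{ij}\subseteq D_i\times D_j$ consist of the pairs allowed by all constraints between $i$ and $j$. Replace $R_{ij}$ by $R_{ij}\cap(R_{ik}\circ R_{kj})$, for all $i,j,k$, until nothing changes. If some $\pr_1R_{ij}$ differs from $D_i$, shrink $D_i$ to it. Otherwise, if all domains are singletons, accept.

\medskip\noindent\textbf{Step 2 (irreducibility).}
Do the following for each variable $i$ and each maximal congruence $\sigma$ of $D_i$. Put $I=\{i\}$, and colour $D_i$ by the quotient map $c_i\colon D_i\to D_i/\sigma$. Suppose that there are a constraint $(j,k,\rho)$ with $j\in I$, $k\notin I$ and a map $c_k\colon D_k\to D_i/\sigma$ such that
\[
c_j(a)=c_k(b)\quad\text{for all }(a,b)\in\rho.
\]
Then add $k$ to $I$, with the colouring $c_k$. Repeat this as long as possible. Next, for each $j\in I$ and $b\in D_j$, call \Solve{} on $\Theta|_I$ with all domains restricted to the colour $c_j(b)$ and with $D_j$ restricted to $\{b\}$. Delete the rejected values $b$ from $D_j$.

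\medskip\noindent\textbf{Step 3 (weaker instance).}
In a copy of $\Theta$, weaken all constraints at once. For each $j$ and $b\in D_j$, call \Solve{} on the result with $D_j$ restricted to $\{b\}$. Delete the rejected values $b$ from $D_j$.

\medskip\noindent\textbf{Step 4 (strong reduction).}
Apply a strong reduction if there is one. If there is none, enter the linear case.

\subsection{The linear case}

The subroutine $\Learn(U)$ produces an equation from membership queries to a subset $U$ of a space. If all base points lie in $U$, it returns $0=0$. Otherwise it takes a base point $d\notin U$ and queries all points $d+\lambda e_s$ with $s\ge1$ and $\lambda\in\Z_{q_s}$. Let $J$ be the set of those $s$ for which some $d+\lambda_se_s$ lies in $U$. The subroutine returns
\[
\sum_{s\in J}(y_s-d_s)/\lambda_s=1,
\]
which is $0=1$ when $J$ is empty.

The algorithm maintains a list $Eq$ of equations on $L$. Initially the list holds, for each constraint $(i,j,\rho)$, equations defining the image of $\rho$ in $L_i\times L_j$. These come from a fixed table. The following round is then repeated.
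\begin{itemize}
\item[(a)] Solve $Eq$ by Gaussian elimination, one prime at a time, and reject if it is inconsistent. Otherwise let $\phi\colon Y\to L$ be the affine parametrization of its solutions by the free coordinates. If $\phi(0)\in S(\Theta)$, accept. If not, and $Y$ is a single point, reject.
\item[(b)] Put $\Psi=\Theta$. While weakening some constraint of $\Psi$ gives an instance $\Psi'$ with $\phi(e_s)\notin S(\Psi')$ for some base point $e_s$, replace $\Psi$ by $\Psi'$. Constraints implied by another constraint are discarded along the way, which does not affect solutions.
\item[(c)] If $\Psi$ is linked, add $\Learn(\phi^{-1}(S(\Psi)))$ to $Eq$, as an equation in the free coordinates.
\item[(d)] If $\Psi$ is not linked, put $K=\emptyset$. For each coordinate $r$ of $L$ in turn, run $\Learn(\pr_{K\cup\{r\}}S(\Psi))$. If the result is $0=0$, add $r$ to $K$. Otherwise add the result to $Eq$.
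\end{itemize}

Each membership query prescribes some coordinates of $\pi(H)$, so it asks whether an instance with restricted domains has a solution. In (a)--(c) one call of \Solve{} answers it. In (d) the restricted instance is split first. For each connected part of $\Psi$, there is one call for each component of $\M(\Psi)$ over that part, with the domains further restricted to the component. The answer is positive if every part has an accepted component.

\subsection{Transcripts}

Zhuk justifies (c) by means of the following object.

\begin{definition}
A \emph{slack relation} for a constraint $(i,j,\rho)$ is a subuniverse $\zeta$ of $D_i\times D_j\times\Z_p$, for a prime $p$ dividing $m-1$, such that
\[
\rho=\{(a,b):(a,b,0)\in\zeta\}\subsetneq\pr_{1,2}\zeta .
\]
\end{definition}

For example, the constraint $x=y$ on $\Z_p$ has the slack relation $x-y=z$. Since $\mathbb A$ is fixed, slack relations can be looked up in a finite table.

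A \emph{transcript} lists the calls of \Solve{} in a run, at all depths of the recursion, in the order in which they return. Each call is given with its input, its steps, its intermediate instances and its answer. In addition, each execution of (c) names a constraint of $\Psi$ and a slack relation for it. This entry influences no step and no answer. The formula $Reject_\A(\Theta,W)$ says that $W$ is a transcript whose last call has input $\Theta$ and rejects. It is a polynomial-time condition.

Every run has a transcript of polynomial size, by the following results of Zhuk. They are not used in any derivation inside the theory.

\begin{theorem}[Zhuk \cite{Z20,Z24}]\label{thm:zhuk}
\leavevmode
\begin{enumerate}
\item \Solve{} decides every instance in polynomial time.
\item Let $\Psi$ be linked, cycle-consistent and irreducible, with no nontrivial binary absorbing or central subuniverse in any domain. Suppose that weakening all its constraints gives an instance with a subdirect solution set. Let $\phi\colon Y\to L$ be affine. Suppose that $\phi(Y)\not\subseteq S(\Psi)$, but $\phi(Y)\subseteq S(\Psi')$ whenever $\Psi'$ results from weakening one constraint. Then some constraint of $\Psi$ has a slack relation. These hypotheses hold at every execution of \textup{(c)}.
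\end{enumerate}
\end{theorem}

Part 2 is established in the proof of the codimension-one theorem of \cite{Z20}; see also the proof of \cite[Theorem 44]{Z24}, and compare \cite[Section 3.3]{Z18}. Zhuk works with the congruence $\theta=\rho\circ\rho^{-1}$, which satisfies $\theta\circ\rho=\rho$, and obtains a slack relation $\xi$ for $\theta$. Our $\zeta(a,b,z)$ is $\exists a'\,(\xi(a,a',z)\wedge\rho(a',b))$.

\section{Soundness of Zhuk's algorithm in bounded arithmetic}\label{sec:sound}

\subsection{The theory $V^1_\A$}

\begin{definition}[\cite{G22}]
The theory $V^1_\A$ is $V^1$ together with three finite axiom schemes, one for each case of Definition~\ref{def:strong}. They state that if an instance is cycle-consistent and irreducible and has a solution, then it still has a solution after a strong reduction of that type.
\end{definition}

The algebraic premises of the axioms are the same finite conditions that Step~4 tests. So to apply an axiom we need only establish cycle-consistency and irreducibility.

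\begin{remark}
Two details of the coding in \cite{G22} make no difference over $V^1$. First, the formulas there bound the lengths of paths. We prove cycle-consistency for all lengths, and (F2) supplies short paths for linkedness.

Second, an ordered pair of variables carries at most one constraint there. To put a cycle-consistent irreducible instance $\Theta$ in this form, give each constraint $(i,j,\rho)$ its own copy $i'$ of $i$, and replace the constraint by $(i,i',=)$ and $(i',j,\rho)$. Solutions correspond and no new domains appear. Cycle-consistency is kept, since contracting the equalities turns closed paths into closed paths of $\Theta$. A connected subinstance with more than one variable consists of a subdivided connected subinstance $\Psi$ of $\Theta$ and some pendant constraints. Either $\M(\Psi)$ is connected or $\Psi$ has a subdirect solution set. Subdividing and attaching subdirect pendant constraints preserve both properties, so irreducibility is kept too.
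\end{remark}

From now on we argue about the steps of a given transcript. A call is \emph{correct} if it accepts when its input has a solution and rejects when it has none.

\subsection{Consistency reductions}

\begin{lemma}\label{lem:cc}
$V^1$ proves that Step~1 loses no solution, and that $\Theta$ is cycle-consistent if Step~1 shrinks no domain.
\end{lemma}

\begin{proof}
Let $H$ be a solution. The condition that $(H(i),H(j))\in R_{ij}$ for all $i,j$ holds initially and survives each replacement. So no value of $H$ is deleted.

Suppose that no domain shrinks, and consider the final relations. For a constraint $(i,j,\rho)$ we have $R_{ij}\subseteq\rho$ and $R_{ji}\subseteq\rho^{-1}$, so $\rho$ is subdirect. Also, $R_{ii}$ is still the equality relation on all of $D_i$.

Take a closed path through $i_0,\dots,i_t=i_0$ and an element $a\in D_{i_0}$. Starting from $a_0=a$, we choose elements $a_s$ with $(a_s,a)\in R_{i_si_0}$. The inclusion
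\[
R_{i_si_0}\subseteq R_{i_si_{s+1}}\circ R_{i_{s+1}i_0}
\]
provides such an $a_{s+1}$ with $(a_s,a_{s+1})\in R_{i_si_{s+1}}$. Taking the least one makes the construction polynomial-time, so induction on $s$ applies. At the end $(a_t,a)\in R_{i_0i_0}$, hence $a_t=a$, and the path connects $a$ to itself.
\end{proof}

\begin{lemma}\label{lem:ird}
$V^1$ proves the following. Suppose that $\Theta$ is cycle-consistent and that the calls made in Step~2 are correct. Then Step~2 loses no solution, and $\Theta$ is irreducible if Step~2 shrinks no domain.
\end{lemma}

\begin{proof}
For given $i$ and $\sigma$, the constraints used to enlarge $I$ form a tree rooted at $i$, and they preserve colours. A solution $H$ therefore has the same colour at all $j\in I$. Its restriction to $I$ solves the instance tested for $j$ and $H(j)$, so $H(j)$ is not deleted.

Suppose now that nothing is deleted. Then each of the instances $\Theta|_I$ has a subdirect solution set. Let $\Psi$ be a connected subinstance of $\Theta$ that is not linked. It suffices to show that the variables of $\Psi$ lie in one of the sets $I$.

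For a variable $i$ of $\Psi$ and $a,a'\in D_i$, write $a\sim a'$ if $(i,a)$ and $(i,a')$ lie in the same component of $\M(\Psi)$. Choose $i$ so that this equivalence is not full. It is a congruence. Indeed, a closed path of $\Psi$ that connects $a$ to $a'$ also connects each element of $D_i$ to itself. Applying $\Omega$ along this path shows that changing one argument of $\Omega$ from $a$ to $a'$ preserves the $\sim$-class of the value. By (F1), some maximal congruence $\sigma$ contains $\sim$. Take the set $I$ and the colourings $c_j$ computed for $i$ and $\sigma$.

We define a second colouring, on the domains of $\Psi$. Since $\Psi$ is connected and $1$-consistent, each vertex $(j,b)$ of $\M(\Psi)$ shares its component with some vertex $(i,a)$. Put $\gamma_j(b)=a/\sigma$. This does not depend on the choice of $a$, because $\sigma$ contains $\sim$. Every constraint of $\Psi$ preserves $\gamma$.

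The two colourings agree on every variable $j$ of $\Psi$ that lies in $I$. To see this, go from $j$ to $i$ in the tree and return to $j$ inside $\Psi$. By cycle-consistency, this closed path connects any $b\in D_j$ to itself, through some $a\in D_i$. Its first half gives $c_j(b)=a/\sigma$, and its second half gives $\gamma_j(b)=a/\sigma$.

Hence no constraint of $\Psi$ leads from $j\in I$ to $k\notin I$, for then $k$ could be added to $I$ with $c_k=\gamma_k$. As $\Psi$ is connected and contains $i$, all its variables lie in $I$.
\end{proof}

\subsection{Linear case}

Points of spaces are coded by strings, and subsets of spaces are given by $\Sb$-formulas with parameters. The next two lemmas hold for each such formula.

\begin{lemma}\label{lem:learn}
$V^1$ proves that if $U$ is the solution set of an equation and the queries are answered correctly, then $\Learn(U)$ returns an equation defining $U$.
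\end{lemma}

\begin{proof}
An equation that holds at all base points is $0=0$. An equation that fails at $d$ can be rescaled to $\sum_s\alpha_s(y_s-d_s)=1$. It then holds at $d+\lambda e_s$ exactly when $\alpha_s\lambda=1$. So $J=\{s:\alpha_s\ne0\}$, and $1/\lambda_s=\alpha_s$ for $s\in J$.
\end{proof}

\begin{lemma}\label{lem:one}
$V^1$ proves that if $T\subseteq Y\times\Z_p$ is closed under $\Omega$ and has a point above each base point of $Y$, then $T$ is the solution set of an equation.
\end{lemma}

\begin{proof}
By \eqref{eq:malcev}, $T$ is closed under adding the difference of any two of its points. Use comprehension to choose $(e_s,z_s)\in T$ for $0\le s\le h$, and put $\alpha_s=z_s-z_0$. Given integers $0\le y_s\le q_s$, start at $(0,z_0)$ and add $(e_s,\alpha_s)$ exactly $y_s$ times, for $s=1,\dots,h$. By $\Sb$-induction on the number of additions,
\begin{equation}\label{eq:graph}
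\Bigl(y,\ z_0+\sum_s\alpha_sy_s\Bigr)\in T .
\end{equation}

If two points of $T$ differ only in the last coordinate, then adding multiples of their difference to \eqref{eq:graph} gives every point of $Y\times\Z_p$. In this case $0=0$ defines $T$.

Otherwise \eqref{eq:graph} is the only point of $T$ above $y$. Taking $y_s=q_s$ and all other entries zero gives $q_s\alpha_s=0$, so $\alpha_s=0$ unless $q_s=p$. Thus $z=z_0+\sum_s\alpha_sy_s$ is an equation, and it defines $T$.
\end{proof}

\begin{lemma}\label{lem:lin}
$V^1$ proves that if the calls made in the linear case are correct, then so is its answer.
\end{lemma}

\begin{proof}
All membership queries are answered correctly. In (a)--(c) this is the hypothesis. In (d) it holds because a solution of a connected part stays within one component of $\M(\Psi)$, and solutions of the parts can be joined by replacement. In particular, acceptance in (a) is correct.

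Now fix a solution $H$ of $\Theta$. We show by induction on the rounds that $\pi(H)$ satisfies $Eq$ and that no rejection occurs. With $H$ as a parameter, this is a polynomial-time condition. The initial equations hold by (F1).

Consider a round at whose start $\pi(H)$ satisfies $Eq$. By (F3), no inconsistency is reported, and $\pi(H)=\phi(y_H)$, where $y_H$ is the tuple of free coordinates of $\pi(H)$. If $Y$ is a single point, then $\phi(0)\in S(\Theta)$. So (a) does not reject. Since (b) only weakens or discards constraints, $H$ solves $\Psi$. It remains to check the new equations.

In (c), let $(i,j,\rho)$ be the named constraint and $\zeta$ its slack relation. Let $T$ be the set of pairs $(y,z)\in Y\times\Z_p$ for which some assignment $F$ satisfies the other constraints of $\Psi$ and
\[
\pi(F)=\phi(y),\qquad (F(i),F(j),z)\in\zeta .
\]
This is a $\Sb$-definition. The set $T$ is closed under $\Omega$, because $\Omega$ preserves the relations involved and commutes with $\pi$ and $\phi$. When (b) stopped, it had found that weakening $(i,j,\rho)$ gives an instance with a solution above each $\phi(e_s)$. Such a solution satisfies $\pr_{1,2}\zeta$, since this relation is either full or one of those that replace $\rho$. So $T$ has a point above each base point, and by Lemma~\ref{lem:one} an equation defines it. Setting $z=0$ gives an equation for $\phi^{-1}(S(\Psi))$. By Lemma~\ref{lem:learn}, the equation added to $Eq$ defines this set, which contains $y_H$.

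In (d), take $T=\pr_{K\cup\{r\}}S(\Psi)$. It has a point above each base point of the space with coordinates $K$. For $K=\emptyset$ this holds because $H$ solves $\Psi$. For $K\ne\emptyset$ it holds because \Learn{} returned $0=0$ when $K$ last grew. By Lemmas~\ref{lem:one} and~\ref{lem:learn}, the returned equation defines $T$, so $\pi(H)$ satisfies it.
\end{proof}

\begin{remark}\label{rem:outside}
The formal argument of \cite{G22} treats a round as intersecting the current affine set with the exact set $S(\Psi)$. That the computed equations describe this intersection is taken from \cite{Z20}. Under that reading, the proof above is finished once we know that $H$ solves $\Psi$, and it needs neither slack relations nor Lemmas~\ref{lem:learn} and~\ref{lem:one}. We include them so that the computed equations are verified as well and transcripts can be checked in polynomial time.
\end{remark}

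\subsection{The main result}

\begin{theorem}[The main result]
For every fixed structure $\A$ corresponding to an algebra with a WNU operation, $V^1_\A$ proves the soundness of Zhuk's algorithm:
\[
V^1_\A\vdash Reject_\A(\Theta,W)\rightarrow\neg HOM(\Theta).
\]
Moreover, it proves that every call in a transcript is correct.
\end{theorem}

\begin{proof}
Let $W$ be a transcript. By $\Sb$-comprehension, form the set of those positions in $W$ that hold an instance with a solution. With this set as a parameter, solvability of a recorded instance and correctness of a call are polynomial-time conditions. So if some call is incorrect, there is a first one. Its subcalls return earlier and are therefore correct.

Follow the successive instances of this call. Steps~1 and~2 lose no solution, by Lemmas~\ref{lem:cc} and~\ref{lem:ird}. Step~3 loses none either, because a solution $H$ also solves the instance tested for $j$ and $H(j)$. Step~4 is reached only when the earlier steps shrink no domain. The instance is then cycle-consistent and irreducible by the same two lemmas, so the axioms show that the strong reduction preserves solvability. No restriction of domains creates a solution. By induction, the last instance of the call has a solution if and only if its input does.

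The call ends in one of three ways. If it rejects because a domain is empty, there is no solution. If it accepts in Step~1, the instance is $1$-consistent with singleton domains, so its only assignment is a solution. If it ends in the linear case, its answer is correct by Lemma~\ref{lem:lin}. In each case the call is correct, a contradiction.
\end{proof}

The propositional consequence drawn in \cite{G22} follows as it does there. By Theorem~\ref{thm:zhuk}, a negative instance has a rejecting transcript of polynomial size, whose bits can be substituted into the propositional translation of the soundness statement. Hence the tautologies $\neg HOM(\mathcal X,\A)$ have polynomial-size proofs in every proof system that simulates a theory containing $V^1$ and proving the three schemes.

\section{Conclusion notes}

The three axiom schemes enter the proof once, at Step~4. The consistency reductions use only that $\Omega$ preserves the constraints. The linear case also uses identity \eqref{eq:malcev} and the recorded slack relations.

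We have not shown that $V^1_\A$ proves the existence of these relations. Like the codimension-one theorem in \cite{G22}, this fact about the algorithm is established outside the theory. To prove soundness in $V^1$ alone, for runs with no auxiliary data, it would now suffice to prove in $V^1$ the three schemes and part~2 of Theorem~\ref{thm:zhuk}.

\end{document}
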